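\documentclass[12pt,reqno]{amsart}
\usepackage[body={6.3in,9.3in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\Hull}{\mathcal{C}^+}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\title[Tropical zeros for an arbitrary atom distribution]{Zeros of random tropical polynomials\\ with an arbitrary atom distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z_n$ count the distinct zeros of the tropical polynomial $\min_{0\le i\le n}(C_i+ix)$, whose coefficients are i.i.d.\ with law $F$. Baccelli and Tran studied the Gaussian fluctuations of $Z_n$ for continuous $F$ on $(0,\infty)$ with $F(y)\sim Cy^a$ at $0$. We remove all assumptions on $F$. We give a necessary and sufficient condition for the central limit theorem, explicit integrals for the centering and scaling, and Berry--Esseen bounds whose constants do not depend on $F$. The condition can fail for a law with a positive density and $F(y)=y^{1+o(1)}$. If $F$ is in an extreme value domain of attraction for minima, it holds exactly when the index is at most $1$, and we then obtain the optimal rate of convergence. The proof rests on a determinantal formula for the vertices of a Poisson convex hull.
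\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the min-plus algebra, the polynomial with coefficients $C_0,\dots,C_n\in\R$ is the concave, piecewise linear function
\[
\mathcal{T}f_n(x)=\min_{i=0,\dots,n}(C_i+ix),
\]
and its zeros are the points at which its slope changes. Let the $C_i$ be i.i.d.\ with distribution function $F$, the \emph{atom distribution}, and let $Z_n$ be the number of distinct zeros. Baccelli and Tran \cite{BT} introduced this model. Their main theorem is a central limit theorem for $Z_n$ when $F$ is continuous, is supported on $(0,\infty)$, and satisfies $F(y)\sim Cy^a$ as $y\to0$. Here we determine all atom distributions for which $Z_n$ is asymptotically normal.

Let $Q(u)=\inf\{y:F(y)\ge u\}$ be the quantile function. For $F(b)>0$ and $y>b$, put
\begin{equation}\label{eqn:HMJ}
H_b(y)=\int_b^yF,\qquad M_b(y)=\int_b^yF(r)\bigl(F(y)-F(r)\bigr)\,dr,\qquad J_b(y)=\int_b^y\frac{M_b^2}{H_b^2},
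\end{equation}
and
\begin{equation}\label{eqn:musigma}
\mu(b)=2\int_b^\infty\frac{M_b}{H_b^2},\qquad \sigma^2(b)=2\int_b^\infty\frac{M_b-2J_b}{H_b^2}.
\end{equation}
We shall see that $0\le\sigma^2(b)\le\mu(b)<\infty$. For $n\ge2$ write
\[
\mu_n=\mu(Q(1/n)),\qquad \sigma_n=\sigma(Q(1/n)),\qquad \delta_n=|\E Z_{2n}-\E Z_n|.
\]

\begin{thm}\label{thm:main}
For every distribution $F$ on $\R$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are $a_n\in\R$ and $c_n>0$ such that $(Z_n-a_n)/c_n\stackrel{d}{\to}\N(0,1)$.
\item[(ii)] $\Var Z_n\to\infty$ and $\delta_n=o(\sqrt{\Var Z_n})$.
\item[(iii)] $\sigma_n\to\infty$ and $\mu_{2n}-\mu_n=o(\sigma_n)$.
\end{enumerate}
When they hold, $\E Z_n=\mu_n+o(\sigma_n)$, $\Var Z_n\sim\sigma_n^2$, and $(Z_n-\mu_n)/\sigma_n\stackrel{d}{\to}\N(0,1)$.
\end{thm}

Divergence of the variance alone is not enough. Example \ref{ex:fail} gives an $F$ with a positive density on $(0,\infty)$ for which $\mu_n$ and $\sigma_n$ are asymptotic to those of the uniform law, and yet (i) fails. The obstruction is the smallest coefficient $B_n=\min_{i\le n}C_i$. Once the normalization is allowed to depend on $B_n$, a normal approximation holds for all $F$. Let $\Psi$ be the standard normal distribution function and $\dK$ the Kolmogorov distance.

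\begin{thm}\label{thm:be}
There is an absolute constant $K$ such that, for every $F$ and every $n\ge2$,
\begin{gather}
\sup_x\bigl|\P\bigl(Z_n\le\mu(B_n)+x\sigma(B_n)\bigr)-\Psi(x)\bigr|\le K\Bigl(\E\frac1{1+\sigma^2(B_n)}\Bigr)^{1/2},\label{eqn:be1}\\
|\E Z_n-\mu_n|+\sigma_n\,\dK\bigl(Z_n,\N(\mu_n,\sigma_n^2)\bigr)\le K(1+\delta_n),\label{eqn:be2}
\end{gather}
and $\sum_{j=2}^n\delta_j/j\le K\log n$.
\end{thm}

As $Z_n$ is integer valued, the order $1/\sigma_n$ cannot be improved. The last assertion says that $\delta_n$ is always bounded on logarithmic average. In particular, $\sigma_n\to\infty$ suffices for the central limit theorem along a set of degrees of logarithmic density one.

\subsection{Connections to extreme values}
The law $F$ is in the domain of attraction for minima with index $\gamma\in\R$ if there is a positive function $\alpha$ with
\begin{equation}\label{eqn:doa}
\lim_{t\to\infty}\frac{Q(e^{-t})-Q(e^{-t-r})}{\alpha(t)}=\int_0^re^{\gamma z}\,dz\qquad\text{for all }r\in\R;
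\end{equation}
see \cite[\S1.1]{dHF}. Polynomial decay $F(y)\sim Cy^a$ at $0$ has $\gamma=-1/a$, the Gaussian law has $\gamma=0$, and a left tail $F(-y)\sim Cy^{-a}$ has $\gamma=1/a$.

\begin{thm}\label{thm:evt}
Assume \eqref{eqn:doa}. If $\gamma>1$, then $\E Z_n$ is bounded. If $\gamma\le1$, put
\[
L_n=(1-\gamma)\log n\quad(\gamma<1),\qquad L_n=\log\Bigl(\frac{n}{|Q(1/n)|}\int_{Q(1/n)}^0F\Bigr)\quad(\gamma=1).
\]
Then $L_n\to\infty$,
\[
\E Z_n\sim\frac{2}{2-\gamma}L_n,\qquad \Var Z_n\sim\frac{2(\gamma^2-2\gamma+2)}{(2-\gamma)^3}L_n,
\]
and $\dK\bigl(Z_n,\N(\E Z_n,\Var Z_n)\bigr)=O(L_n^{-1/2})$.
\end{thm}

For Gaussian coefficients the mean and variance are asymptotic to $\log n$ and $\frac12\log n$. For Cauchy coefficients both are asymptotic to $2\log\log n$. In the setting of \cite{BT} we obtain the following.

\begin{cor}\label{cor:poly}
Suppose that $F(y)=Cy^a(1+\eta(y))$ for $y>0$, where $C,a>0$ and $\eta(y)\to0$ as $y\downarrow0$. Put
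\[
m_a=\frac{2a+2}{2a+1},\qquad v_a=\frac{2(a+1)(2a^2+2a+1)}{(2a+1)^3}.
\]
Then $\E Z_n\sim m_a\log n$ and $(Z_n-\E Z_n)/\sqrt{v_a\log n}\stackrel{d}{\to}\N(0,1)$. If in addition $\int_0^1\sup_{0<r\le y}|\eta(r)|\,dy/y<\infty$, then
\[
\dK\bigl(Z_n,\N(m_a\log n,v_a\log n)\bigr)=O\bigl((\log n)^{-1/2}\bigr).
\]
\end{cor}

This corrects two points in Theorem 1 of the arXiv version of \cite{BT}. The variance constant printed there is $av_a$, although the renewal computation in that paper also leads to $v_a$. Moreover, the centering $m_a\log n$ needs more than $\eta\to0$. In Example \ref{ex:center} we have $F(y)\sim y$, while $\E Z_n-\frac43\log n\sim-\frac19(\log n)^{3/5}$.

The threshold $\gamma=1$ appears in the work of Kabluchko and Zaporozhets \cite{KZ} on classical polynomials whose coefficients have logarithmic tails. For $\gamma>0$ they showed that the limiting Poisson hull has finitely many edges exactly when $\gamma>1$, and in that case computed their mean number. For $0<\gamma<1$, our constant for the mean matches the one found by Shepp and Farahmand \cite{SF} for the real zeros of a family of such polynomials. The Cauchy case is a tropical counterpart of the $\log\log n$ growth conjectured in \cite[Remark 1.13]{KZ}.

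\subsection{Connections to random polytopes}
The zeros of $\mathcal Tf_n$ correspond to the edges of the lower convex hull of the points $(i,C_i)$. For uniform points in a polygon, the central limit theorem for the number of vertices is due to Groeneboom \cite{G88,G12}, and the optimal rate to Gusakova, Reitzner and Th\"ale \cite{GRT}. The latter proof uses the discovery of Gusakova and Th\"ale \cite{GT} that the number of vertices of a uniform convex chain in a triangle is a sum of independent Bernoulli variables. Pardon \cite{Pardon} proved a central limit theorem that is uniform over all planar convex bodies, and Th\"ale \cite{Thale} recently obtained it with the optimal rate. All these results concern uniformly distributed points. Our bounds are instead uniform over the law of the heights, which may have atoms, gaps or heavy tails.

\subsection{Proof overview}
For a square integrable $Y$ with standard deviation $\sd Y$, and for $m\in\R$, $v\ge0$, define
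\[
\Delta(Y;m,v)=|\E Y-m|+|\sd Y-\sqrt v|+\sqrt v\,\dK\bigl(Y,\N(m,v)\bigr).
\]
The central step is the following conditional approximation.

\begin{prop}\label{prop:cond}
For every $F$ and $n\ge2$ there is a $\sigma$-field $\mathcal F_n$, with respect to which $B_n$ is measurable, with the following property. Let $\kappa_n$ be $\Delta(Z_n;\mu(B_n),\sigma^2(B_n))$, computed under the conditional law given $\mathcal F_n$. Then $\E\kappa_n^2$ is bounded by an absolute constant.
\end{prop}

Following \cite{BT}, we cut the hull at its lowest point and compare each half with the hull of a Poisson point process (PPP), whose vertex heights form a Markov chain. We replace the renewal theory of \cite{BT} by an exact computation. The path probabilities of the chain are Gram determinants, so its length is a sum of independent Bernoulli variables, whatever $F$ is. A comparison of eigenvalues shows that, as $b$ decreases, $\mu(b)$ can fall abruptly but can only rise slowly, and that its falls control the changes in $\sigma^2(b)$. This near monotonicity yields the necessity part of Theorem \ref{thm:main}.

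\subsection{Scope and organization}
We treat polynomials in one variable. Section \ref{sec:background} collects elementary estimates. Section \ref{sec:ppp} solves the Poisson model, and Section \ref{sec:discrete} deduces Proposition \ref{prop:cond}. Theorems \ref{thm:main} and \ref{thm:be} are proved in Section \ref{sec:proof}. Section \ref{sec:examples} contains the proofs of Theorem \ref{thm:evt} and Corollary \ref{cor:poly}, together with the examples. Section \ref{sec:discuss} lists further questions.

\subsection*{Notation}
The letter $K$ denotes absolute constants that may change from line to line. Constants in $O(\cdot)$ may depend on $F$. Integrals written without a differential are Lebesgue integrals. The \emph{height} of a point of $\R^2$ is its second coordinate, and $\Hull(A)=\operatorname{conv}(A)+\R_+^2$. We often use $F(Q(u)-)\le u\le F(Q(u))$. Finally, $q(u)=Q(1-e^{-u})$, and we realize the coefficients as $C_i=q(E_i)$ with i.i.d.\ standard exponentials $E_i$.

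\section{Background}\label{sec:background}

A number $x$ is a zero of $\mathcal Tf_n$ exactly when the line of slope $-x$ supporting the points $(i,C_i)$ from below contains at least two of them. Thus $Z_n$ is the number of edges of their lower convex hull, an edge being a maximal segment.

We need the integrals \eqref{eqn:HMJ} in slightly greater generality. Let $-\infty\le b<s\le\infty$. Let $G$ be positive, bounded, nondecreasing and right-continuous on $(b,s)$, and integrable near $b$. Put $G(b)=G(b+)$. Define $H,M,J$ by \eqref{eqn:HMJ} with $G$ in place of $F$, and set
\[
\mm(G;b,s)=\int_b^s\frac M{H^2},\qquad \vv(G;b,s)=\int_b^s\frac{M-2J}{H^2},\qquad R(y,z)=\int_y^z\frac1{H^2}.
\]
We let $\mm=\vv=0$ when $s=b$. Thus $\mu(b)=2\mm(F;b,\infty)$ and $\sigma^2(b)=2\vv(F;b,\infty)$. By Fubini's theorem, $M(y)=\int_{(b,y]}H\,dG$.

\begin{lem}\label{lem:basic}
We have $0\le M\le GH$, $J\le GH$ and $J\le2M$. If $b\le c<d\le s$ and $G(c)>0$, then
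\begin{equation}\label{eqn:window}
\int_c^d\frac M{H^2}\le\1_{\{c>b\}}+\log\frac{G(d-)}{G(c)}.
\end{equation}
\end{lem}

\begin{proof}
The first bound is clear, and it gives $J\le\int G^2\le GH$. Next,
\[
R(y,s)\le\frac1{G(y)}\int_y^s\frac G{H^2}\le\frac1{G(y)H(y)}.
\]
Since $d(M^2)\le2M\,dM$, it follows that $J(y)=\int_{(b,y]}R(z,y)\,d(M^2)(z)\le2M(y)$. Finally, the integral in \eqref{eqn:window} equals $M(c)R(c,d)+\int_{(c,d)}H(y)R(y,d)\,dG(y)$, where the first term is absent if $c=b$. The first term is at most $1$. The second is at most $\int_{(c,d)}dG/G\le\log(G(d-)/G(c))$.
\end{proof}

Because $|M-2J|\le3M$, the bound \eqref{eqn:window} also controls the integrand of $\vv$.

\begin{ex}\label{ex:power}
If $b=0$ and $G(y)=Cy^a$, then
\[
H=\frac{Cy^{a+1}}{a+1},\qquad M=\frac{aC^2y^{2a+1}}{(a+1)(2a+1)},\qquad J=\frac{a^2C^2y^{2a+1}}{(2a+1)^3}.
\]
Hence $2M/H^2=am_a/y$ and $2(M-2J)/H^2=av_a/y$. For $a=1$ these are Groeneboom's constants $4/3$ and $20/27$.
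\end{ex}

\begin{lem}\label{lem:delta}
The quantity $\Delta$ has the following properties.
\begin{enumerate}
\item[(a)] $\Delta(Y;m',v')\le K\bigl(\Delta(Y;m,v)+|m-m'|+|\sqrt v-\sqrt{v'}|\bigr)$.
\item[(b)] If $Y,Y'$ are independent, then $\Delta(Y+Y';2m,2v)\le2\Delta(Y;m,v)+2\Delta(Y';m,v)$.
\item[(c)] If $|Y-Y'|\le3$, then $\Delta(Y';m,v)\le\Delta(Y;m,v)+K$.
\item[(d)] If $Y$ is a sum of countably many independent Bernoulli variables and $\E Y<\infty$, then $\Delta(Y;\E Y,\Var Y)\le K$.
\end{enumerate}
\end{lem}

\begin{proof}
Only the Kolmogorov terms need comment. In (a), if $v'\ge4v$, use $\dK\le1$. Otherwise use the triangle inequality and
\[
\sqrt{v'}\,\dK(\N(m,v),\N(m',v'))\le K(|m-m'|+|\sqrt v-\sqrt{v'}|).
\]
Part (b) holds because $\dK$ is subadditive under convolution, and (c) because the density of $\N(m,v)$ is at most $v^{-1/2}$. Part (d) is the Berry--Esseen theorem, since the third absolute central moment of a Bernoulli variable is at most its variance.
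\end{proof}

We shall twice use the following observation. Let $\phi$ be monotone, and let $X,X'$ be i.i.d.\ with $\phi(X)$ integrable, $\P(X\le x)\ge c$ and $\P(X\ge x)\ge c$. Then
\begin{equation}\label{eqn:gini}
c\,\E|\phi(X)-\phi(x)|\le\E|\phi(X)-\phi(X')|=2\,\E\bigl[\max(\phi(X),\phi(X'))-\phi(X)\bigr].
\end{equation}
Indeed, given $X$, the point $x$ lies between $X$ and $X'$ with probability at least $c$.

\section{The convex hull of a Poisson process with product intensity}\label{sec:ppp}

Let $b<s$ be finite. Let $\nu$ be a finite measure on $[b,s)$ with an atom at $b$, and put $G(y)=\nu([b,y])$, so that $H(z)=\int(z-y)_+\,\nu(dy)$. Let $\Phi$ be a PPP on $(0,\infty)\times[b,s)$ with intensity $dx\times\nu$. Let $N$ be the number of vertices of $\Hull(\Phi\cup\{(0,s)\})$ with heights in $(b,s)$. It is finite, because only finitely many points lie to the left of the first point at height $b$.

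The transition rule below goes back to Groeneboom \cite{G12} for Lebesgue measure, and to \cite[\S6]{BT} for inhomogeneous intensities.

\begin{lem}\label{lem:markov}
The heights of the vertices, in decreasing order, form a Markov chain started at $s$ and stopped at $b$. Its transition kernel is $p(z,y)\,\nu(dy)$, where $p(z,y)=(z-y)_+/H(z)$.
\end{lem}

\begin{proof}
The map $(x,y)\mapsto(x/(s-y),y)$ sends $\Phi$ to a PPP with intensity $d\alpha\times(s-y)\nu(dy)$. The vertex following $(0,s)$ corresponds to the a.s.\ unique point $(\alpha_1,y_1)$ with least first coordinate. So $y_1$ has law $p(s,y)\nu(dy)$. Given this point, the other points, shifted by $-\alpha_1$, form a PPP with the same intensity. In the original coordinates the shift is the shear $(x,y)\mapsto(x-\alpha_1(s-y),y)$. It preserves heights and convexity, and moves the new vertex to $(0,y_1)$. Now repeat the argument with $y_1$ in place of $s$.
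\end{proof}

Let $f_y=\1_{(b,y)}\in L^2(b,s)$, and let $f\otimes f$ denote the operator $\langle f,\cdot\rangle f$. Define
\begin{equation}\label{eqn:A}
A=\int_{(b,s)}f_y\otimes f_y\,\frac{\nu(dy)}{H(y)}.
\end{equation}
This operator is positive. It has finite trace, since $\|f_y\|^2=y-b\le H(y)/G(b)$. Let $A^\circ$ be its compression to the orthogonal complement of the constants, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $A^\circ$.

\begin{prop}\label{prop:bern}
The variable $N$ is distributed as a sum of independent Bernoulli variables with parameters $\lambda_j/(1+\lambda_j)$. Moreover, $\E N=\mm(G;b,s)$ and $\Var N=\vv(G;b,s)$.
\end{prop}

The passage from determinants to Bernoulli sums is standard \cite{HKPV}, and Borodin \cite{Borodin} showed that the trajectories of discrete loop-free Markov chains are determinantal. What matters here is that the determinants come from a positive operator.

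\begin{proof}
Put $y_0=b$. By Lemma \ref{lem:markov}, the density with respect to $\nu^{\otimes k}$ of the event that the heights in $(b,s)$ are exactly $y_1<\dots<y_k$ is
\[
\frac{G(b)}{H(s)}\,(s-y_k)\prod_{i=1}^k\frac{y_i-y_{i-1}}{H(y_i)}.
\]
Taking successive differences shows that $(s-y_k)\prod_i(y_i-y_{i-1})$ is the Gram determinant of $f_{y_1},\dots,f_{y_k},f_s$. It therefore equals $(s-b)\det(\langle f^\circ_{y_i},f^\circ_{y_j}\rangle)_{i,j\le k}$, where $f_y^\circ$ is the projection of $f_y$ orthogonal to the constant function $f_s$. The determinant is symmetric in the $y_i$ and vanishes when two of them coincide. Hence
\[
\frac{\P(N=k)}{\P(N=0)}=\frac1{k!}\int_{(b,s)^k}\det\bigl(\langle f^\circ_{y_i},f^\circ_{y_j}\rangle\bigr)\prod_{i=1}^k\frac{\nu(dy_i)}{H(y_i)}=\tr\bigl(\wedge^kA^\circ\bigr)=\sum_{j_1<\dots<j_k}\lambda_{j_1}\cdots\lambda_{j_k}.
\]
The middle equality follows by taking the trace of $(A^\circ)^{\otimes k}$ against the antisymmetrizing projection. Thus $\E z^N=\prod_j(1+\lambda_jz)/(1+\lambda_j)$, which is the first claim.

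For the moments, fix $y\in(b,s)$ and put $\Gamma(z)=H(y)R(y,z)$ for $y\le z\le s$. The function $u=H\Gamma$ has right derivative $u'=G\Gamma+H(y)/H$. So $u(y)=0$, $u'(y)=1$ and $du'=\Gamma\,dG$. Integrating twice and dividing by $H(z)$ gives
\[
\Gamma(z)=p(z,y)+\int_{(y,z)}p(z,r)\Gamma(r)\,\nu(dr).
\]
Iterate this identity. The remainder tends to zero, since $\Gamma$ is bounded and the chain a.s.\ reaches $b$. We find that the chain started at $z$ has mean occupation measure $H(y)R(y,z)\nu(dy)=R(y,z)\,dM(y)$ on $(b,z)$. Therefore $\E N=\int R(y,s)\,dM(y)=\mm(G;b,s)$. By the Markov property,
\begin{align*}
\E N(N-1)&=2\iint_{y<z}R(y,z)R(z,s)\,dM(y)\,dM(z)\\
&=\iint\bigl(R(y,s)R(z,s)-R(y\vee z,s)^2\bigr)\,dM(y)\,dM(z)\\
&=(\E N)^2-\int_b^s\!\!\int_b^s\frac{M(r\wedge r')^2}{H(r)^2H(r')^2}\,dr\,dr'=(\E N)^2-2\int_b^s\frac J{H^2}.
\end{align*}
The integrand in the second line vanishes on the diagonal, so atoms contribute no extra term. This gives the variance.
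\end{proof}

Taking $G=F$, letting $s\to\infty$ and using \eqref{eqn:window}, we obtain
\begin{equation}\label{eqn:apriori}
0\le\sigma^2(b)\le\mu(b)\le2\log(1/F(b)).
\end{equation}
The operator also tells us what happens when $b$ is lowered.

\begin{lem}\label{lem:lower}
If $b'<b$ and $F(b')>0$, then
\[
|\sigma^2(b')-\sigma^2(b)|\le\mu(b)-\mu(b')+4+4\frac{F(b-)}{F(b')}.
\]
\end{lem}

\begin{proof}
Fix a sign, and let $\varphi(\lambda)=\lambda/(1+\lambda)\pm\lambda/(1+\lambda)^2$. This function increases from $0$ to $1$ on $[0,\infty)$ and is $2$-Lipschitz. The min-max principle gives two facts about positive trace class operators. First, if $X\le Y$, then $0\le\tr\varphi(Y)-\tr\varphi(X)\le2\tr(Y-X)$. Second, by interlacing, compression to a subspace of codimension one lowers $\tr\varphi$ by an amount in $[0,1]$.

Fix $s>b$, and let $A_b,A_{b'}$ be the operators \eqref{eqn:A} for $G=F$ and lower endpoints $b,b'$. Write $A_{b'}=X+Y$, where $X$ is the integral over $(b',b)$ and $Y$ is the integral over $[b,s)$. Then $\tr X\le F(b-)/F(b')$. The range of $Y$ lies in $\R\1_{(b',b)}\oplus L^2(b,s)$. Its compression to $L^2(b,s)$ is at most $A_b$, because $H_{b'}\ge H_b$. Hence
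\[
\tr\varphi(A_{b'}^\circ)\le\tr\varphi(A_{b'})\le2\tr X+\tr\varphi(Y)\le2\tr X+1+\tr\varphi(A_b)\le2\tr X+2+\tr\varphi(A_b^\circ).
\]
By Proposition \ref{prop:bern}, $\tr\varphi(A_b^\circ)=(\mm\pm\vv)(F;b,s)$, and likewise for $b'$. Let $s\to\infty$, multiply by $2$, and use both signs.
\end{proof}

\section{From the continuous to the discrete setup}\label{sec:discrete}

Half of the hull of the points $(i,C_i)$ differs from the Poisson model in two ways: its lowest point has a prescribed position, and its abscissas are integers. We deal with these in turn.

Let $b<s$ be finite, let $\nu_0$ be any measure on $[b,s)$ with finite mass $W$, and let $\Phi$ be a PPP on $(0,\infty)\times[b,s)$ with intensity $dx\times\nu_0$. For $x>0$, let $N(x)$ count the vertices of $\Hull(\Phi\cup\{(0,s),(x,b)\})$ with heights in $(b,s)$. We call $(0,s)$ and $(x,b)$ the \emph{anchors}. For $w>0$, put $G_w(y)=w+\nu_0([b,y])$, $\mm_w=\mm(G_w;b,s)$ and $\vv_w=\vv(G_w;b,s)$.

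\begin{lem}\label{lem:anchor}
For all $x,w>0$, we have $\Delta(N(x);\mm_w,\vv_w)\le K(1+|\log(wx)|)$.
\end{lem}

\begin{proof}
A point $V\in\Phi$ with height in $(b,s)$ is counted by $N(x)$ exactly when some line of negative slope through $V$ has all other points, anchors included, strictly on its right. So a point counted for $x$ is also counted for every larger $x$. We first show that
\begin{equation}\label{eqn:doubling}
\|N(2x)-N(x)\|_2\le K.
\end{equation}
For $\alpha\ge0$, let $U_x(\alpha)=\{(z,y):b<y<s,\ 0<z<x(1-\alpha(y-b))\}$. The intensity of this set decreases continuously to $0$ as $\alpha\to\infty$, and that of $U_{2x}(\alpha)$ is twice as large. Suppose that $V$ is counted by $N(2x)$ but not by $N(x)$. Its line then has the form $z=x'(1-\alpha(y-b))$ with $x\le x'<2x$ and $\alpha>0$. Thus $U_x(\alpha)$ contains no point of $\Phi$, and $V\in U_{2x}(\alpha)$.

Given $k>0$, let $\alpha_k\ge0$ be the least $\alpha$ for which $U_x(\alpha)$ has intensity at most $k$. If $\alpha_k>0$, then $U_x(\alpha_k)$ contains a point of $\Phi$ with probability $1-e^{-k}$, and this forces $\alpha>\alpha_k$ above. So, whether or not $\alpha_k=0$, with probability at least $1-e^{-k}$ all such $V$ lie in $U_{2x}(\alpha_k)$. Hence
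\[
\P(N(2x)-N(x)>5k)\le e^{-k}+\P(\mathrm{Poisson}(2k)>5k)\le2e^{-k},
\]
which proves \eqref{eqn:doubling}. By monotonicity, $\|N(x)-N(x')\|_2\le K(1+|\log(x/x')|)$ for all $x,x'$.

Let $X$ be a standard exponential independent of $\Phi$. Only the leftmost point at height $b$ affects the hull, so $N(X/w)$ has the law in Proposition \ref{prop:bern} with $G=G_w$. We deduce that
\begin{gather*}
\Delta(N(X/w);\mm_w,\vv_w)\le K,\qquad \|N(X/w)-N(1/w)\|_2\le K,\\
|\mm_w-\mm_{w'}|+|\sqrt{\vv_w}-\sqrt{\vv_{w'}}|\le K(1+|\log(w/w')|).
\end{gather*}
By Lemma \ref{lem:delta}(a), it remains to treat $x=1/w$ and to bound the Kolmogorov term. Fix $z$, and apply \eqref{eqn:gini} at the point $1$ to the nonincreasing function $\phi(r)=\P(N(r/w)\le z)$. The minimum of two independent copies of $X$ is distributed as $X/2$, so
\[
\dK\bigl(N(1/w),N(X/w)\bigr)\le2e\,\dK\bigl(N(X/(2w)),N(X/w)\bigr).
\]
Both variables on the right satisfy $\Delta(\,\cdot\,;\mm_w,\vv_w)\le K$, again by Lemma \ref{lem:delta}(a). The claim follows.
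\end{proof}

Now let $\ell\ge1$ be an integer. Define $\widetilde N(\ell)$ like $N(\ell)$, after moving each point $(x,y)$ of $\Phi$ to $(\lceil x\rceil,y)$. This coupling, and the idea of counting points in a band along the hull, come from \cite[\S7]{BT}. We apply the idea in both directions.

\begin{lem}\label{lem:round}
For all $m$ and $v$, we have $\Delta(\widetilde N(\ell);m,v)\le K\bigl(\Delta(N(\ell);m,v)+1+W\bigr)$.
\end{lem}

\begin{proof}
Write $N=N(\ell)$ and $\widetilde N=\widetilde N(\ell)$. Discard the irrelevant points with $x>\ell$, so that $\Phi$ is finite. Let $x=h(y)$ and $x=\widetilde h(y)$, for $b\le y\le s$, be the left boundaries of the two hulls. Then $h\le\widetilde h\le h+1$. Let $S\subset\Phi$ consist of the vertices of the first hull other than the anchors. Let $\widetilde S\subset\Phi$ consist of the leftmost preimage of each vertex of the second hull other than the anchors.

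For disjoint finite configurations $\xi,\xi'$, we have $\widetilde S(\xi\cup\xi')=\xi$ if and only if $\widetilde S(\xi)=\xi$ and $\xi'\subset\mathcal R(\xi)$. Here $\mathcal R(\xi)$ is the set of points which are rounded into the rounded hull of $\xi$, and which are not to the left of a point of $\xi$ with the same image. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, for $\phi\ge0$,
\[
\E\phi(\widetilde S,\Phi\setminus\widetilde S)=\sum_{k\ge0}\frac1{k!}\int\1\{\widetilde S(\xi)=\xi\}\,\E\bigl[\phi(\xi,\Phi)\1\{\Phi\subset\mathcal R(\xi)\}\bigr]\,(dx\times\nu_0)^{\otimes k}(d\xi).
\]
So, given $\widetilde S$, the remaining points form a PPP with the original intensity restricted to $\mathcal R(\widetilde S)$. The same argument applies to $S$. (See \cite{LM} for this Markov property in general.)

The points of $\widetilde S$ lie in the band $h(y)\le x\le h(y)+1$, and those of $S$ lie in the band $\widetilde h(y)-1\le x\le\widetilde h(y)$. Each band has intensity at most $W$. Therefore
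\[
\widetilde N\le N+Y,\qquad N\le\widetilde N+\widetilde Y,
\]
where $Y$ given $S$, and $\widetilde Y$ given $\widetilde S$, are Poisson with mean at most $W$. In particular $\|N-\widetilde N\|_2\le2(1+W)$, which bounds the moment terms of $\Delta$. Also, if $\Lambda$ is an independent $\mathrm{Poisson}(W)$ variable, then $\widetilde N$ is stochastically smaller than $N+\Lambda$, and $N$ is stochastically smaller than $\widetilde N+\Lambda$.

Assume $v>0$. Let $P$ and $\widetilde P$ be the distribution functions of $\N(m,v)$ and $\widetilde N$, and put $\varepsilon=\dK(N,\N(m,v))+W/\sqrt v$. The function $P$ is $v^{-1/2}$-Lipschitz. The first domination gives $u:=\widetilde P-P+\varepsilon\ge0$. The second gives $\E u(z-\Lambda)\le2\varepsilon$ for every $z$. Since $\P(\Lambda\le2W)\ge1/2$, there is $j\in[0,2W]$ with $u(z-j)\le4\varepsilon$. Thus
\[
\widetilde P(z-2W)\le\widetilde P(z-j)\le P(z-j)+3\varepsilon\le P(z-2W)+5\varepsilon.
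\]
Hence $\dK(\widetilde N,\N(m,v))\le5\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cond}]
Let $\epsilon=\min_{i\le n}E_i$, attained at the index $I$. Then $I$ is uniform on $\{0,\dots,n\}$, $(n+1)\epsilon$ is standard exponential, and $b:=B_n=q(\epsilon)$. Let $\mathcal F_n$ be generated by $\epsilon,I,E_0,E_n$. Given $\mathcal F_n$, the variables $E_i-\epsilon$ with $i\notin\{0,I,n\}$ are i.i.d.\ standard exponentials.

Let $N_1$ count the vertices of $\Hull(\{(i,C_i):i\le I\})$ with heights strictly between $b$ and $C_0$. Define $N_2$ in the same way for the reversed sequence. These variables are conditionally independent. The lower hull has $N_1$ or $N_1+1$ edges of negative slope, $N_2$ or $N_2+1$ edges of positive slope, and at most one horizontal edge. So $|Z_n-N_1-N_2|\le3$. We claim that, conditionally on $\mathcal F_n$,
\begin{equation}\label{eqn:half}
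\Delta\bigl(N_1;\tfrac12\mu(b),\tfrac12\sigma^2(b)\bigr)\le K\bigl(1+|\log((I+1)\epsilon)|+E_0+|\log E_0|\bigr).
\end{equation}
The second moment of the right side is bounded by an absolute constant. By symmetry and Lemma \ref{lem:delta}(b),(c), the claim implies the proposition.

Put $s=C_0$ and $G=-\log(1-F)$, so that $q(u)\le y$ if and only if $u\le G(y)$. Suppose that $s>b$, so $I\ge1$. Take a unit rate PPP on $(0,\infty)\times(\epsilon,\infty)$, and realize $E_i$, for $0<i<I$, as the least height of its points with abscissa in $(i-1,i]$. Apply $q$ to all heights and discard the points whose new height is at least $s$. The result is a PPP with intensity $dx\times\nu_0$, where $\nu_0([b,y])=G(y)-\epsilon$ and $W\le E_0$. For this process $N_1=\widetilde N(I)$. Lemmas \ref{lem:anchor} and \ref{lem:round}, with $w=\epsilon$, give
\[
\Delta\bigl(N_1;\mm(G;b,s),\vv(G;b,s)\bigr)\le K\bigl(1+|\log((I+1)\epsilon)|+E_0\bigr).
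\]
This also holds if $s=b$, when the left side is zero. By Lemma \ref{lem:delta}(a) and $|\sqrt v-\sqrt{v'}|\le|v-v'|^{1/2}$, it remains to prove
\begin{equation}\label{eqn:GF}
|\mm(G;b,s)-\mm(F;b,\infty)|+|\vv(G;b,s)-\vv(F;b,\infty)|\le K(1+|\log E_0|).
\end{equation}

Let $u=\min(E_0,1)$ and $c=\max(b,q(u))\in[b,s]$. Then $G(c)\ge u$, $F(c)\ge u/2$ and $G(s-)\le E_0$. By Lemma \ref{lem:basic}, the parts of the four integrals beyond $c$ are at most $K(1+|\log E_0|)$ in absolute value. On $(b,c)$ we have $G<1$, and for $b\le r\le y<c$,
\[
F(r)\le G(r)\le e^{G(y)}F(r),\qquad F(y)-F(r)\le G(y)-G(r)\le e^{G(y)}(F(y)-F(r)).
\]
So replacing $G$ by $F$ changes $H(y)$, $M(y)$ and $J(y)$ by factors between $e^{-4G(y)}$ and $e^{4G(y)}$. As $J\le2M$, each integrand changes by at most $KGM/H^2$, where $H$ and $M$ are those of $G$. By \eqref{eqn:window}, the integral of $GM/H^2$ over $\{2^{-j-1}\le G<2^{-j}\}$ is at most $2^{-j}(1+\log2)$. Summing over $j\ge0$ proves \eqref{eqn:GF}.
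\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

For $t\in\R$, put $f(t)=\mu(q(e^{-t}))$ and $g(t)=\sigma(q(e^{-t}))$. By \eqref{eqn:apriori}, $0\le g^2(t)\le f(t)\le2t_++1$. Lemma \ref{lem:lower}, applied in steps of length at most $\log2$, gives
\begin{equation}\label{eqn:onesided}
|g^2(t')-g^2(t)|\le f(t)-f(t')+18(1+t'-t)\qquad(t\le t').
\end{equation}
Indeed, each step with $b'<b$ has $F(b-)/F(b')\le2$, and so costs at most $12$. Define the nondecreasing function $D(t)=\sup_{r\le t}(18r-f(r))$. Since the right side of \eqref{eqn:onesided} is nonnegative,
\begin{equation}\label{eqn:D}
0\le D(t)-18t+f(t)\le18.
\end{equation}
In particular $|D(t)|\le K(1+|t|)$, and for all $t,t'$,
\begin{equation}\label{eqn:osc}
|f(t)-f(t')|+|g^2(t)-g^2(t')|+|g(t)-g(t')|\le K\bigl(1+|t-t'|+|D(t)-D(t')|\bigr).
\end{equation}

Let $T_n=\max_{i\le n}(-\log E_i)$, so that $\mu(B_n)=f(T_n)$ and $\sigma(B_n)=g(T_n)$. This variable is distributed as $\tau_n+\xi$, where $\tau_n=\log(n+1)$ and $\P(\xi\le r)=\exp(-e^{-r})$. Also $\mu_n=f(t_n)$ and $\sigma_n=g(t_n)$, where $t_n=-\log(-\log(1-1/n))$ satisfies $|t_n-\log n|\le1/n$.

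\begin{proof}[Proof of Theorem \ref{thm:be}]
Given $\mathcal F_n$, the error in \eqref{eqn:be1} is at most $1$, and at most $\kappa_n/\sigma(B_n)$ if $\sigma(B_n)>0$. So it is at most $(1+\kappa_n)/(1+\sigma(B_n))$. Proposition \ref{prop:cond} and the Cauchy--Schwarz inequality give \eqref{eqn:be1}.

The proposition also gives $|\E Z_n-\E f(T_n)|\le K$. By \eqref{eqn:D},
\begin{equation}\label{eqn:deltaD}
\bigl|\delta_n-\bigl(\E D(T_{2n})-\E D(T_n)\bigr)\bigr|\le K.
\end{equation}
The maximum of two independent copies of $T_n$ is distributed as $T_{2n+1}$. Moreover $\E D(T_j)$ is concave in $j$, being the expected maximum of $j+1$ i.i.d.\ variables. Thus \eqref{eqn:gini} shows that, for $|t-\log n|\le1$,
\begin{equation}\label{eqn:L1}
\begin{split}
\E|D(T_n)-D(t)|&\le K\bigl(\E D(T_{2n+1})-\E D(T_n)\bigr)\\
&\le K\bigl(\E D(T_{2n})-\E D(T_n)\bigr)\le K(1+\delta_n).
\end{split}
\end{equation}
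By Lemma \ref{lem:delta}(a), the conditional value of $\Delta(Z_n;\mu_n,\sigma_n^2)$ is at most
\[
K\bigl(\kappa_n+|f(T_n)-f(t_n)|+|g(T_n)-g(t_n)|\bigr).
\]
The left side of \eqref{eqn:be2} is bounded by the expectation of this, so \eqref{eqn:be2} follows from \eqref{eqn:osc} and \eqref{eqn:L1}.

Finally, $\bar D(t)=\E D(t+\xi)$ is nondecreasing and $|\bar D(t)|\le K(1+|t|)$. Group the indices $j$ according to $k=\lfloor\tau_j\rfloor$. By \eqref{eqn:deltaD},
\[
\sum_{j=2}^n\frac{\delta_j}j\le K\sum_{1\le k\le\tau_n}\bigl(1+\bar D(k+2)-\bar D(k)\bigr)\le K\log n.\qedhere
\]
\end{proof}

For integers $j$ and $k$, define
\[
\omega_j=1+D(j+1)-D(j),\qquad \Omega_k=\sup_{j\in\mathbb Z}e^{-|j-k|/4}\omega_j.
\]
Since $1\le\omega_j\le K(1+|j|)$, we have $1\le\Omega_k<\infty$. Also $\Omega_j\le e^{|j-k|/4}\Omega_k$. By \eqref{eqn:osc},
\begin{equation}\label{eqn:Omega}
|f(k+r)-f(k)|+|g(k+r)-g(k)|\le Ke^{|r|/4}\Omega_k\qquad(r\in\R).
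\end{equation}
Now $\E e^{|\xi|/2}<\infty$, and $\sd Z_n$ is the $L^2$ norm of the vector $\bigl(\sd(Z_n\mid\mathcal F_n),\E(Z_n\mid\mathcal F_n)-\E Z_n\bigr)$. So Proposition \ref{prop:cond} and \eqref{eqn:Omega} imply, with $k=\lfloor\log n\rfloor$,
\begin{equation}\label{eqn:all}
\E Z_n,\ \E Z_{2n},\ \mu_n,\ \mu_{2n}=f(k)+O(\Omega_k),\qquad \sd Z_n,\ \sigma_n=g(k)+O(\Omega_k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that each of the three conditions is equivalent to
\begin{equation}\label{eqn:star}
\omega_k=o\bigl(g(k)+\Omega_k\bigr)\qquad(k\to\infty).
\end{equation}

\emph{Condition \eqref{eqn:star} implies all the assertions.} Given $\varepsilon>0$, choose $j_0$ such that $\omega_j\le\varepsilon(g(j)+\Omega_j)$ for $j\ge j_0$. For such $j$, \eqref{eqn:Omega} gives $e^{-|j-k|/4}\omega_j\le\varepsilon(g(k)+K\Omega_k)$. For large $k$, the terms with $j<j_0$ are all smaller than $1/2$ and do not affect the supremum. So $\Omega_k\le\varepsilon(g(k)+K\Omega_k)$ for large $k$. It follows that $\Omega_k=o(g(k))$, and in particular $g(k)\to\infty$. Now \eqref{eqn:all} yields (ii), (iii) and the asymptotics of the moments. The central limit theorem follows from \eqref{eqn:be2}.

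\emph{Condition (ii) implies \eqref{eqn:star}.} Let $k=\lfloor\log n\rfloor$. Using \eqref{eqn:L1} at $t=k$ and at $t=k+1$, we get $\omega_k\le K(1+\delta_n)=o(\sd Z_n)$. Now apply \eqref{eqn:all}.

\emph{Condition (iii) implies \eqref{eqn:star}.} By \eqref{eqn:D}, $D(t_{2n})-D(t_n)=o(\sigma_n)$. Then \eqref{eqn:osc} gives $\sigma_{2n}\sim\sigma_n$, and so $D(t_{8n})-D(t_n)=o(\sigma_n)$. For large $k$ and $n=\lceil e^{k-1}\rceil$ we have $[k,k+1]\subset[t_n,t_{8n}]$. Hence $\omega_k=o(\sigma_n)$, while $\sigma_n\le g(k)+K\Omega_k$ by \eqref{eqn:Omega}.

\emph{Condition (i) implies \eqref{eqn:star}.} Since $Z_n$ is integer valued, $c_n\to\infty$. Put $X_n=(f(T_n)-a_n)/c_n$ and $V_n=g(T_n)/c_n$, and let $\zeta$ be an independent standard normal. Let $\phi$ be smooth with compact support. Given $\mathcal F_n$, the expectations of $\phi((Z_n-a_n)/c_n)$ and $\phi(X_n+V_n\zeta)$ differ by at most $\|\phi'\|_1\kappa_n/\sqrt{c_n}$ if $g(T_n)\ge\sqrt{c_n}$. Otherwise they differ by at most $\|\phi'\|_\infty(2\sqrt{c_n}+\kappa_n)/c_n$. Therefore
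\begin{equation}\label{eqn:mixture}
X_n+V_n\zeta\stackrel{d}{\to}\N(0,1).
\end{equation}
The same holds with $-\zeta$, so $X_n$ and $V_n$ are tight.

Realize $T_n$ as $\tau_n+\xi$, and put $\psi_n(r)=(D(\tau_n+r)-D(\tau_n))/c_n$. By \eqref{eqn:D}, $X_n=x_n-\psi_n(\xi)+o(1)$ a.s., for certain constants $x_n$. The functions $\psi_n$ are nondecreasing and vanish at $0$, and $\xi$ has full support. Tightness therefore implies that $x_n$ is bounded and that $\psi_n(r)$ is bounded for each $r$. By \eqref{eqn:osc}, $(g^2(T_n)-g^2(\tau_n))/c_n$ is then tight. So $V_n-\theta_n\to0$ in probability, where $\theta_n=g(\tau_n)/c_n$, and $\theta_n$ is bounded.

Consider a subsequence along which $\theta_n\to\theta$. Taking characteristic functions in \eqref{eqn:mixture}, we find that $\theta\le1$ and $X_n\stackrel{d}{\to}\N(0,1-\theta^2)$. The number $\psi_n(r)-x_n$ is a quantile of $\psi_n(\xi)-x_n$ of order $\exp(-e^{-r})$. So, along the subsequence,
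\begin{equation}\label{eqn:chi}
\psi_n(r)\to\sqrt{1-\theta^2}\,\bigl(\chi(r)-\chi(0)\bigr),\qquad\text{where }\chi(r)=\Psi^{-1}\bigl(\exp(-e^{-r})\bigr).
\end{equation}

Suppose that $\theta<1$. Put $n'=2n+1$, and pass to a further subsequence along which $\theta_{n'}\to\theta'$. Then \eqref{eqn:chi} also applies to $n'$ and $\theta'$. As $\tau_{n'}=\tau_n+\log2$,
\[
\frac{c_{n'}}{c_n}\,\psi_{n'}(r)=\psi_n(r+\log2)-\psi_n(\log2).
\]
For $r>0$ the right side has a positive limit. If $\theta'=1$, then $c_{n'}\sim g(\tau_{n'})=O(c_n)$ by \eqref{eqn:osc}, and the left side tends to $0$, which is impossible. So $\theta'<1$, and $c_{n'}/c_n$ has a finite positive limit. We conclude that $\chi(r+\log2)=\alpha\chi(r)+\beta$ for all $r$, with constants $\alpha>0$ and $\beta$. Equivalently,
\[
\Psi(\alpha z+\beta)^2=\Psi(z)\qquad(z\in\R).
\]
The Gaussian tail as $z\to-\infty$ forces $2\alpha^2=1$, while the tail as $z\to+\infty$ forces $\alpha^2=1$. This is a contradiction.

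Hence $\theta_n\to1$ and $\psi_n\to0$ pointwise along the whole sequence. With $k=\lfloor\log n\rfloor$ we get $\omega_k\le1+c_n(\psi_n(2)-\psi_n(-2))=o(g(\tau_n))$. Together with \eqref{eqn:Omega}, this proves \eqref{eqn:star}.
\end{proof}

\section{Regular and irregular atom distributions}\label{sec:examples}

To evaluate $\mu$ and $\sigma^2$, we need to know how their integrands depend on the lower endpoint.

\begin{lem}\label{lem:split}
Let $-\infty\le b'<b<c<\infty$. Suppose that $F>0$ on $(b',\infty)$ and that $h=\int_{b'}^bF$ is finite. Then
\[
\int_b^\infty\Bigl|\frac{M_{b'}}{H_{b'}^2}-\frac{M_b}{H_b^2}\Bigr|+\int_b^\infty\Bigl|\frac{J_{b'}}{H_{b'}^2}-\frac{J_b}{H_b^2}\Bigr|\le K\Bigl(1+\log\frac{F(c-)}{F(b)}+\frac h{H_b(c)}\Bigr).
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:basic} handles the interval $(b,c)$. On $(b,\infty)$ we have $H_{b'}=H_b+h$ and $0\le M_{b'}-M_b\le hF$. So the ratios $M_{b'}/H_{b'}$ and $M_b/H_b$, which are at most $F$, differ by at most $hF/H_{b'}$. Together with $J_{b'}(b)\le hF(b)$, this gives $|J_{b'}-J_b|\le hF(1+2\log(H_{b'}/h))$. Substituting $z=H_{b'}/h$,
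\[
\int_b^\infty\frac{|M_{b'}-M_b|+|J_{b'}-J_b|}{H_{b'}^2}\le\int_1^\infty\frac{2+2\log z}{z^2}\,dz=4.
\]
Finally, $(M_b+J_b)(H_b^{-2}-H_{b'}^{-2})\le4hF/H_b^2$, whose integral over $(c,\infty)$ is $4h/H_b(c)$.
\end{proof}

\begin{prop}\label{prop:regular}
Suppose that, for some $\rho>1$, some $C<\infty$ and all small $u$,
\begin{equation}\label{eqn:regular}
Q(u)-Q(u/\rho)\le C\bigl(Q(\rho u)-Q(u)\bigr).
\end{equation}
Then $\Delta(Z_n;\mu_n,\sigma_n^2)=O(1)$ and $\Delta(Z_n;\E Z_n,\Var Z_n)=O(1)$.
\end{prop}

\begin{proof}
Let $b'=Q(u/\rho)$, $b=Q(u)$ and $c=Q(\rho u)$. If $b'<b$, then $c>b$ and
\[
h\le u(b-b')\le Cu(c-b)\le CH_b(c).
\]
Lemmas \ref{lem:basic} and \ref{lem:split} give $\mu(b')-\mu(b)=O(1)$. This is trivial if $b'=b$. By \eqref{eqn:D}, $\omega_k$ stays bounded as $k\to\infty$, and hence so does $\Omega_k$. Now use \eqref{eqn:all}, \eqref{eqn:be2} and Lemma \ref{lem:delta}(a).
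\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:evt}]
Condition \eqref{eqn:doa} implies \eqref{eqn:regular} with $\rho=e$. So it suffices to find the asymptotics of $\mu_n$ and $\sigma_n^2$.

Write $y(t)=Q(e^{-t})$, $T=\log n$ and $b=y(T)$. Let $\beta$ be the image of Lebesgue measure under $z\mapsto-\log F(z)$, so that $\beta((t,t'])=y(t)-y(t')$ for $0<t<t'$. By \eqref{eqn:doa}, the measures $\beta_t=\beta(t+\cdot)/\alpha(t)$ converge vaguely to $e^{\gamma r}dr$. In particular,
\begin{equation}\label{eqn:ratio}
\beta((t+1,t+2])\big/\beta((t,t+1])\to e^\gamma,\qquad\beta((t,t+1])\asymp\alpha(t).
\end{equation}
For fixed $r_0\ge1$ we also have
\begin{equation}\label{eqn:bottom}
H_b(y(T-r_0))\sim e^{-T}\alpha(T)\int_{-r_0}^0e^{(\gamma-1)r}\,dr.
\end{equation}

Put $L=\log\bigl(e^TH_b(y(1))/\alpha(T)\bigr)$, and note that $H_b(y(1))=\int_{(1,T]}e^{-r}\beta(dr)$. If $\gamma>1$, then \eqref{eqn:ratio} and comparison with a geometric series give $L=O(1)$. If $\gamma\le1$, then $L\to\infty$, because $r_0$ is arbitrary in \eqref{eqn:bottom}. If $\gamma<1$, then \eqref{eqn:ratio} shows that $H_b(y(1))$ has a finite limit and $\log\alpha(T)=\gamma T+o(T)$. If $\gamma=1$, it shows that $b\to-\infty$ and $|b|\asymp\alpha(T)$. In both cases $L\sim L_n$.

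Let $\Theta=M_b/(FH_b)\in[0,1]$. The two integrands in \eqref{eqn:musigma} are $\Theta F/H_b$ and $(\Theta-2J_b/(FH_b))F/H_b$. Fix $r_0\ge1$. By Lemma \ref{lem:basic}, the complement of $[y(T-r_0),y(r_0))$ contributes $O(1)$ to both integrals. By \eqref{eqn:bottom}, the integral of $F/H_b=(\log H_b)'$ over this interval is $L+O(1)$. This settles the case $\gamma>1$.

Let $\gamma\le1$. For $z>b$ put $t=-\log F(z)$, and let $t\to\infty$ and $T-t\to\infty$. We have $y(t)\le z<y(t-r)$ for every fixed $r>0$, so $z-y(t)=o(\alpha(t))$. Thus, for $j=1,2$,
\[
\frac{e^{jt}}{\alpha(t)}\int_b^zF^j=\int_{(0,T-t]}e^{-jr}\beta_t(dr)+o(1)\longrightarrow\frac1{j-\gamma}.
\]
For $j>\gamma$, the tails of the integral are uniformly small by \eqref{eqn:ratio}. For $j=\gamma=1$ the limit is $+\infty$, and vague convergence suffices. Since $M_b=FH_b-\int_b^{\,\cdot}F^2$, we get
\[
\Theta(z)\to1-\frac{1-\gamma}{2-\gamma}=\frac1{2-\gamma}=:\theta.
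\]
The same tail bound for $j=2$ gives $J_b(z)=\int_b^zF^2\Theta^2\sim\theta^2\int_b^zF^2$. So $J_b/(FH_b)\to\theta^2(1-\theta)$. Taking $r_0$ large, we conclude that $\mu_n\sim2\theta L$ and $\sigma_n^2\sim2(\theta-2\theta^2(1-\theta))L$. These are the stated constants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
The first part is Theorem \ref{thm:evt} with $\gamma=-1/a$. For the second, let $b=Q(1/n)$, so that $\log(1/b)=a^{-1}\log n+O(1)$. Lemma \ref{lem:split}, with $b'=0$ and $c=2b$, gives for any fixed $y_0>0$
\begin{equation}\label{eqn:untrunc}
\mu_n=2\int_b^{y_0}\frac{M_0}{H_0^2}+O(1),\qquad\sigma_n^2=2\int_b^{y_0}\frac{M_0-2J_0}{H_0^2}+O(1).
\end{equation}
For small $y$, the functions $H_0,M_0,J_0$ agree with those of Example \ref{ex:power} up to factors $1+O(\sup_{0<r\le y}|\eta(r)|)$. So $\mu_n=m_a\log n+O(1)$ and $\sigma_n^2=v_a\log n+O(1)$. Apply Proposition \ref{prop:regular} and Lemma \ref{lem:delta}(a).
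\end{proof}

\begin{ex}[A discrete law]
Let $C_i$ be the valuation of the ratio of two independent Haar distributed $p$-adic integers. Then $Z_n$ is the number of distinct valuations of the roots of the polynomial having these ratios as coefficients. Here $F(y)=p^{\lfloor y\rfloor+1}/(p+1)$ for $y<0$, and \eqref{eqn:regular} holds with $\rho=p$. By Lemma \ref{lem:split} with $c=b+1$, we may compute the integrands with lower endpoint $-\infty$. For integers $k<0$ and $0\le x<1$,
\[
H(k+x)=F(k)\Bigl(x+\frac1{p-1}\Bigr),\qquad M(k+x)=\frac{pF(k)^2}{p^2-1}.
\]
The integral of $M/H^2$ over $[k,k+1)$ is $\theta=(p-1)/(p+1)$, and that of $2J/H^2$ is $\theta^2(1+2\sum_{j\ge1}p^{-2j})$. Therefore
\[
\dK\Bigl(Z_n,\N\Bigl(\frac{2(p-1)}{p+1}\log_pn,\ \frac{4p(p-1)}{(p+1)^3}\log_pn\Bigr)\Bigr)=O\bigl((\log n)^{-1/2}\bigr).
\]
\end{ex}

\begin{ex}[No central limit theorem]\label{ex:fail}
For $k\ge1$, let $\beta_k=2^{-8^k}$, $\alpha_k=2^{-4^k}\beta_k$ and $z_k=\beta_k-\alpha_k$. Put $F(y)=y$ on $[0,1/2]$ outside the intervals $(\alpha_k,\beta_k)$. Put $F(z_k)=2\alpha_k$, and interpolate linearly on $[\alpha_k,z_k]$ and $[z_k,\beta_k]$. Extend $F$ beyond $1/2$ with a positive density. Then $F(y)=y^{1+o(1)}$ as $y\downarrow0$.

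Let $b$ be one of the $\alpha_k$ or $\beta_k$, and let $0<b'<b$. With $c=Q(2b)\ge2b$ we have $h\le b^2\le H_b(c)$. So Lemma \ref{lem:split} gives
\begin{equation}\label{eqn:additive}
\mu(b')=2\mm(F;b',b)+\mu(b)+O(1),\qquad\sigma^2(b')=2\vv(F;b',b)+\sigma^2(b)+O(1).
\end{equation}
The functionals $\mm,\vv$ are invariant under increasing affine changes of $y$. If $F$ is affine on $[x,x']$, then Example \ref{ex:power} and Lemma \ref{lem:split}, applied to the uniform law, therefore give
\[
2\mm(F;x,x')=\frac43\log\frac{F(x')}{F(x)}+O(1),\qquad 2\vv(F;x,x')=\frac{20}{27}\log\frac{F(x')}{F(x)}+O(1).
\]
A subinterval of $[\alpha_k,\beta_k]$ contributes $O(4^k)$, by \eqref{eqn:window}. Adding up the pieces,
\[
\mu_n=\tfrac43\log n+O((\log n)^{2/3}),\qquad\sigma_n^2=\tfrac{20}{27}\log n+O((\log n)^{2/3}).
\]
These estimates also hold for noninteger $n$, so Proposition \ref{prop:cond} gives $\Var Z_n\to\infty$.

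Now take $n=1/(2\alpha_k)$, so that $Q(1/n)=z_k$ and $Q(1/(2n))=\alpha_k$. By \eqref{eqn:additive}, $\mu_n=\mu(\beta_k)+\frac434^k\log2+O(1)$. On the other hand, $H_{\alpha_k}(z_k)\ge\alpha_k\beta_k/2$ and $\int_{z_k}^{\beta_k}F\le\alpha_k\beta_k$. Using \eqref{eqn:window} on $(\alpha_k,z_k)$ and $M\le FH$ on $(z_k,\beta_k)$, we get $\mm(F;\alpha_k,\beta_k)\le\log2+\log3$. Hence $\mu_{2n}=\mu(\beta_k)+O(1)$. Along this sequence $\mu_n-\mu_{2n}\asymp(\log n)^{2/3}$, which is much larger than $\sigma_n$. By Theorem \ref{thm:main}, no deterministic affine normalization makes $Z_n$ asymptotically normal.
\end{ex}

\begin{ex}[The centering under polynomial decay]\label{ex:center}
Write $t=\log(1/y)$, $w(t)=t^{-1/5}\sin t$ and $\eta=w-w'/2$. For small $y$, the function $F(y)=y(1+\eta(t))$ is increasing; extend it to a continuous distribution on $(0,\infty)$. Then $F(y)\sim y$ and $H_0(y)=y^2(1+w(t))/2$ near $0$. With $\mathcal S\phi(t)=\int_0^\infty3e^{-3r}\phi(t+r)\,dr$, we have
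\[
\frac{M_0}{H_0^2}=\frac F{H_0}-\frac4{3y}\cdot\frac{\mathcal S[(1+\eta)^2]}{(1+w)^2}.
\]
The last fraction equals
\[
1+(2\mathcal S\eta-2w)+\bigl(\mathcal S[\eta^2]-4w\,\mathcal S\eta+3w^2\bigr)+O(t^{-3/5}).
\]
Up to errors $O(t^{-6/5})$, we have $\eta=t^{-1/5}(\sin t-\frac12\cos t)$ and $\mathcal S\eta=t^{-1/5}(\frac{21}{20}\sin t-\frac3{20}\cos t)$. So the first bracket has a bounded primitive. Up to $O(t^{-7/5})$, the second bracket is $t^{-2/5}$ times a periodic function with mean $\frac58-\frac{21}{10}+\frac32=\frac1{40}$. Integrating up to $t=\log n+o(1)$ in \eqref{eqn:untrunc} and using Proposition \ref{prop:regular}, we obtain
\[
\E Z_n=\tfrac43\log n-\tfrac19(\log n)^{3/5}+O\bigl((\log n)^{2/5}\bigr).
\]
By Corollary \ref{cor:poly}, $(Z_n-\frac43\log n)/\sqrt{\log n}\to-\infty$ in probability.
\end{ex}

\section{Discussion}\label{sec:discuss}

For every atom distribution, the fluctuations of $Z_n$ have two sources. One is a sum of independent Bernoulli variables, which is close to Gaussian as soon as its variance is large. The other is the value of the smallest coefficient. Theorem \ref{thm:main} shows that the second source cannot produce a Gaussian limit along the whole sequence of degrees. The central limit theorem thus holds exactly when the first source diverges and dominates.

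We leave two questions open. The first, raised in \cite{BT}, concerns the number of cells in the subdivision defined by a random tropical polynomial in several variables. Our determinantal formula uses the linear order of the vertices and does not extend directly. The second is whether $\mu(B_n)$ also describes the number of real zeros of classical polynomials with very heavy-tailed symmetric coefficients. If so, Theorem \ref{thm:evt} would identify the constant in the conjecture of \cite{KZ}.

\end{document}
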